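\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\OR}{\mathcal{O}^{\mathtt{R}}}
\newcommand{\OS}{\widetilde{\mathcal{O}}^{\mathtt{R}}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\vevv}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\qh}{\hat q}
\newcommand{\nh}{\hat n}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Shadow Completion of Gluon and Graviton OPEs\\ at All Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Liu and Ma proposed that each collinear term in a celestial OPE comes with a shadow term. At general multiplicity they derived this from regular celestial amplitudes for one class of scalar diagrams. We derive the shadow exchange from the complete tree-level $2\to n$ amplitudes of $\phi^3$ theory, Yang--Mills theory and Einstein gravity, for every $n$ and all helicities. Spinning legs are continued off shell in Fock--Schwinger gauge. The regular amplitude is the sum of a part analytic in the OPE limit and a shadow series that converges up to the nearest other operator. For scalars and gluons, the leading term of this series is exactly the single-particle shadow, with the predicted coefficient. For gravitons the single-particle shadow also obeys the predicted rule, but it does not exhaust the leading term. Composites of $m$ shadow gravitons enter at the same dimension for every $m$, and we compute the coefficients of an infinite tower of them in closed form.
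\end{abstract}

\tableofcontents

\section{Introduction}

In a basis of boost eigenstates, four-dimensional scattering amplitudes transform as conformal correlators on the celestial sphere \cite{PS}. Collinear factorization then becomes an operator product expansion (OPE) among the Mellin-basis primaries \cite{FFT,PRSY}. These primaries have contact two-point functions, which conflicts with taking OPE limits of correlators at separated points \cite{FOSW}. The regular celestial amplitudes of Liu and Ma \cite{RCA} give a setting in which the conflict can be examined. They are defined by moving massless legs off shell and removing the mass at the end, and they are nonzero at generic points.

In this setting Liu, Liu and Ma \cite{LLM} proposed the shadow-completed OPE
\begin{equation}\label{eq:proposal}
\cO_1\cO_2\sim C\,\cO_{\Delta,J}+\widetilde C\,\widetilde\cO_{2-\Delta,-J}\,,
\qquad \widetilde C=C/S\,,
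\end{equation}
where $C$ is the collinear coefficient and $S$ is the shadow factor. The transformation of OPE coefficients under shadows had been worked out by Himwich and Pate \cite{HP}. The amplitude derivation of \eqref{eq:proposal} in \cite{LLM} treats scalar diagrams in which the two incoming legs meet at a vertex. For gluons and gravitons the evidence is a consistency argument and the four-point MHV amplitudes of \cite{RCA}. The $n$-point spinning case is posed there as an open problem.

We solve this problem at tree level, for the full sum of diagrams. As in \cite{LLM}, we regularize one incoming leg and study its OPE with the other. We find three things.
\begin{itemize}
\item The regular amplitude splits exactly into a part analytic at $z_1=z_2$ and a shadow series. The series has the radius of convergence familiar from unitary CFT.
\item For scalars and gluons of any helicities, the series begins with precisely the shadow term of \eqref{eq:proposal}.
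\item For gravitons the shadow term of \eqref{eq:proposal} is present, but the leading order has the schematic form
\begin{equation}
\cO_1\cO_2\supset\widetilde C\,\widetilde\cO
+K_2:\!\widetilde\cO\widetilde\cO\!:
+K_3:\!\widetilde\cO\widetilde\cO\widetilde\cO\!:+\cdots ,
\end{equation}
with all terms of the same dimension. Single-particle shadows therefore do not complete the graviton OPE.
\end{itemize}
A spinning regular amplitude requires an off-shell continuation, and this is not unique \cite{RCA}. We use Fock--Schwinger gauge, which is Lorentz invariant and is already obeyed by the conformal primary wavefunctions. Our spinning results refer to this choice.

No split representation is needed. By conformal symmetry, the $12$ OPE limit is a limit in which all outgoing particles become collinear at once. This is close to the iterated-OPE argument of \cite{LLM}, and we make it exact by a scaling of the classical field equations, which in gravity is the Penrose limit \cite{Penrose}. We use the multiparticle solutions of \cite{BG,RS,GJ}, whose Mellin transforms were considered in \cite{Tao}. Multi-collinear limits and multiparticle operators in the ordinary celestial OPE were studied in \cite{ESW,GHP}, and plane-wave backgrounds were related to multi-collinear limits in \cite{AIM}.

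Section \ref{sec:conv} fixes notation. Section \ref{sec:states} defines the amplitudes and states the result, and Section \ref{sec:tree} derives it. Section \ref{sec:ex} checks the gluon coefficients by a second method and computes the graviton tower. Appendix \ref{app} treats the convergence of the energy integrals.

\section{Conventions}\label{sec:conv}

\paragraph{Celestial kinematics.}
\begin{itemize}
\item The signature is $(-,+,+,+)$. We set
\begin{equation}
\qh(z)=(1+z\bar z,\,z+\bar z,\,-i(z-\bar z),\,1-z\bar z),\quad
\eps_+=\partial_z\qh,\quad \eps_-=\partial_{\bar z}\qh,\quad
\nh=\partial_z\partial_{\bar z}\qh .
\end{equation}
A massless leg carries incoming momentum $E_i\qh(z_i)$, with $E_i=\omega_i$ if it is incoming and $E_i=-\omega_i$ if it is outgoing. We write $z_{i,j}=z_i-z_j$ and $\Delta_{12}=\Delta_1+\Delta_2$.

\item The bulk spin is $\ell=0,1,2$ for $\phi^3$ theory, Yang--Mills theory and gravity, and $\nu=2-\ell$. The conformal spin is $J=\pm\ell$, and $\eps_J$ is the $\ell$-th tensor power of $\eps_\pm$. Colour indices are implicit.

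\item Light-cone components are defined by
\begin{equation}
\begin{aligned}
k&=k^+\qh(0)+k_\perp\eps_+(0)+\bar k_\perp\eps_-(0)+k^-\nh ,\\
X&=u\,\qh(0)+x\,\eps_+(0)+\bar x\,\eps_-(0)+v\,\nh ,
\end{aligned}
\end{equation}
and $\mu=-k^2/4=k^+k^--k_\perp\bar k_\perp$. The total momentum of a set $L$ of legs has
\begin{equation}\label{eq:mu}
k_L^+=\sum_{i\in L}E_i\,,\qquad
\mu_L=\sum_{i<j\in L}E_iE_j|z_{i,j}|^2 .
\end{equation}

\item The helicity components of a tensor field are
\begin{equation}
\Phi^J(k)=2^{-\ell}\,\eps_{-J}(k_\perp/k^+)\cdot\Phi(k) .
\end{equation}
They vanish on linearized gauge transformations.
\end{itemize}

\paragraph{CFT kinematics.}
The weights are $h=(\Delta+J)/2$ and $\bar h=(\Delta-J)/2$, and $\cO(\infty)=\lim z^{2h}\bar z^{2\bar h}\cO(z)$. The three-point structure is
\begin{equation}
\vevv{123}=z_{1,2}^{h_3-h_1-h_2}z_{2,3}^{h_1-h_2-h_3}z_{1,3}^{h_2-h_1-h_3}
\times(\text{antiholomorphic}) .
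\end{equation}
It is cyclically symmetric for integer spins. The shadow transform has kernel $(z-z')^{2h-2}(\bar z-\bar z')^{2\bar h-2}$. Applied to the third leg, it gives the shadow structure times \cite{RCA}
\begin{equation}\label{eq:S}
S(12|3)=\pi\,
\frac{\Gamma(2h_3-1)\,\Gamma(1+h_2-h_1-h_3)\,\Gamma(1+\bar h_1-\bar h_2-\bar h_3)}
{\Gamma(2-2\bar h_3)\,\Gamma(h_2+h_3-h_1)\,\Gamma(\bar h_1+\bar h_3-\bar h_2)} .
\end{equation}

\paragraph{Collinear data.}
Two legs fuse into spin $J'=J_1+J_2-\ell$, provided $|J'|=\ell$, with splitting amplitude \cite{FFT,PRSY}
\begin{equation}\label{eq:split}
g\,\frac{\bar z_{1,2}^{\,\ell-1}}{z_{1,2}}\,
E_1^{\ell-1-J_1}E_2^{\ell-1-J_2}(E_1+E_2)^{J'} .
\end{equation}
The case $J'=J_1+J_2+\ell$ follows by the reflection $z\leftrightarrow\bar z$, $J_i\to-J_i$, and there are no other cases. As in \cite{LLM}, we take $g=\frac14,\ if^{abc},\ -\frac12$ for $\ell=0,1,2$. Define
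\begin{equation}
a_i=2-\Delta_i-J_i\,,\qquad b_i=\Delta_i-J_i+\ell-1\,,
\end{equation}
so that $\sin\pi b_i=(-1)^\ell\sin\pi a_i$. For two incoming legs, \eqref{eq:split} gives $C=gB(b_1,b_2)$, where $B$ is the Beta function. The exchanged weights are $(h_1+h_2-1,\ \bar h_1+\bar h_2+\ell-1)$. Putting their shadow in the third slot of \eqref{eq:S} gives
\begin{equation}\label{eq:Scoll}
S=\pi\frac{\Gamma(a_1+a_2-1)\Gamma(1-a_2)\Gamma(b_1)}{\Gamma(b_1+b_2)\Gamma(a_1)\Gamma(1-b_2)}
=(-1)^\ell\pi B(b_1,b_2)\frac{\Gamma(a_1+a_2-1)}{\Gamma(a_1)\Gamma(a_2)} .
\end{equation}

\section{Shadow states in regular celestial amplitudes}\label{sec:states}

\subsection{Off-shell continuation}\label{sec:FS}

Let $\Phi$ be the scalar field, the gauge potential or the metric perturbation. Take one plane wave $\eps_{J_i}e^{iE_i\qh(z_i)\cdot X}$ for each leg in a set $L$, and solve the field equations perturbatively in Lorenz or harmonic gauge. The term linear in each wave is the sum of all tree diagrams with one further off-shell leg, including its propagator \cite{BG,RS,GJ}. Let $\Phi_L$ be its Mellin transform in all the energies. By dimensional analysis, $\Phi_L(X)$ is homogeneous of degree $-D_L$, where
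\begin{equation}
D_L=\sum_{i\in L}\Delta_i-\nu(|L|-1) .
\end{equation}

For $\ell>0$ we transform to Fock--Schwinger gauge, $X\cdot A=0$ or $X^\alpha h_{\alpha\beta}=0$, by induction on $|L|$. The new gauge parameter at order $L$ has degree $1-D_L$ and enters linearly. It changes the gauge condition by
\begin{equation}\label{eq:FS}
X\cdot\partial\alpha=(1-D_L)\alpha\,,\qquad
X^\alpha(\partial_\alpha\xi_\beta+\partial_\beta\xi_\alpha)
=-D_L\xi_\beta+\partial_\beta(X\cdot\xi) .
\end{equation}
Contracting the second expression with $X$ gives $2(1-D_L)X\cdot\xi$. Both maps are therefore invertible when $D_L\neq0,1$, which holds for generic dimensions. This has two consequences.
\begin{itemize}
\item The Fock--Schwinger solution is a polynomial in $X$, in the original fields $\Phi_{L'}$ with $L'\subseteq L$, and in their derivatives. Its coefficients depend only on the numbers $D_{L'}$.
\item Solutions related by a homogeneous gauge transformation have the same Fock--Schwinger form, since the lowest nonzero parameter relating two such forms would lie in the kernel of \eqref{eq:FS}. In particular, the construction is Lorentz covariant.
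\end{itemize}
For $|L|=1$ one obtains the conformal primary wavefunctions of \cite{PS}. From now on $\Phi_L$ denotes the Fock--Schwinger solution.

\subsection{Regularized operators}

The incoming regularized operators of \cite{RCA,LLM} are
\begin{equation}
\OR_{\Delta,J}=\tfrac12\mathcal N\,(\Psi^m_{\Delta,J}-\Psi^+_{\Delta,J})\,,\qquad
\OS_{\Delta,J}=\tfrac12(\Psi^m_{\Delta,J}+\Psi^-_{\Delta,J})\,,
\end{equation}
where $\mathcal N=(-1)^\ell\pi^{-1}(\Delta+\ell-1)(m^2/4)^{\Delta-1}$. The basis $\Psi^m$ is an integral over incoming momenta with $p^2=-m^2$ and $p\cdot\qh<0$. The tachyonic bases $\Psi^\pm$ are integrals over $p^2=m^2$ with $\pm p\cdot\qh>0$. Up to a common constant, all three have the kernel
\begin{equation}\label{eq:kernel}
(-1)^\ell\,\Big|\frac{p\cdot\qh}{2}\Big|^{-\Delta}
\Big(\eps_\pm-\frac{p\cdot\eps_\pm}{p\cdot\qh}\,\qh\Big)^{\otimes\ell} .
\end{equation}
By eqs.\ (3.10) and (3.16) of \cite{RCA}, the shadow transform of $\OR_{\Delta,J}$ is $\OS_{2-\Delta,-J}$.

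The amputated amplitude contracted with \eqref{eq:kernel} is a fixed constant times the contraction of $\mu\,\Phi_L(k)$, with $k=-p$. The resulting correlators scale as $m^{\Delta+D_L-2}$ and $m^{D_L-\Delta}$. In the prescription of \cite{RCA,LLM}, the limit $m\to0$ is a Kronecker delta that sets this exponent to zero. We work on its support and omit it.

On the support the integrand is scale invariant, and the mass-shell condition only fixes the overall scale. We may replace it by a smooth bump $\chi(|k^+|)$ with $\int\chi(E)\,dE/E=1$. Now send the operator to infinity. The polarization in \eqref{eq:kernel}, with its spin factor, tends to $-\eps_\mp(k_\perp/k^+)$. Dropping one constant common to both operators and all multiplicities, we obtain
\begin{align}
\vev{\OS_{\Delta,J}(\infty)\,L}
&=\int d^4k\,\chi\,\sgn(\mu)\,(k^+)_-^{-\Delta}\,\Phi_L^J\,,
\label{eq:shadowop}\\
\vev{\OR_{\Delta,J}(\infty)\,L}
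&=\frac{(-1)^\ell(\Delta+\ell-1)}{\pi}\int d^4k\,\chi
\Big[\mu_+^{\Delta-1}(k^+)_-^{-\Delta}+\mu_-^{\Delta-1}(k^+)_+^{-\Delta}\Big]\Phi_L^J\,.
\label{eq:mellinop}
\end{align}
Here $y_\pm^s$ equals $|y|^s$ for $\pm y>0$ and vanishes otherwise, and $\Phi(X)=\int d^4k\,\Phi(k)e^{ik\cdot X}$. When $L$ is a single outgoing leg, \eqref{eq:shadowop} stands for the mixed two-point function with unit coefficient. As in \cite{RCA,LLM}, integrals are continued analytically in the dimensions.

\subsection{The shadow exchange}\label{sec:result}

Let legs $1$ and $2$ be incoming. Let $P=\{3,\dots,n+2\}$ be outgoing legs at distinct points, which we call spectators. The full tree-level regular amplitude is
\begin{equation}
\cA=\vev{\OR_{\Delta_1,J_1}(z_1)\,\cO_{\Delta_2,J_2}(z_2)\,P}=\cA_{\mathtt M}+\cA_{\mathtt T}\,,
\end{equation}
where the massive part $\cA_{\mathtt M}$ and the tachyonic part $\cA_{\mathtt T}$ are the two terms of \eqref{eq:mellinop}. Its support is
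\begin{equation}\label{eq:support}
D_P=\Delta_*\,,\qquad \Delta_*\equiv4-\ell-\Delta_{12}\,,
\end{equation}
and $\Delta_*$ is the shadow of the collinear dimension. Write $z_{1,2}=re^{i\theta}$ and $d=\min_{i\in P}|z_{1,i}|$. The following statements hold for all $n$, all helicities and generic dimensions obeying \eqref{eq:support}.

\paragraph{(A) Convergence.}
\emph{The massive part is real-analytic in $z_1$ near $z_2$. The tachyonic part is}
\begin{equation}\label{eq:A}
\cA_{\mathtt T}=\sum_{N=0}^\infty r^{\Delta_*-\Delta_{12}+N}F_N(\theta)\,,
\end{equation}
\emph{where each $F_N$ is a trigonometric polynomial with coefficients depending on $z_1$ and the spectators. The series converges for $0<r<d$.}

\paragraph{(B) Scalars and gluons.}
\emph{For $\ell=0,1$,}
\begin{equation}\label{eq:B}
F_0=\sum_J\widetilde C_J\,e^{i(J-J_1-J_2)\theta}\,\vev{\OS_{\Delta_*,J}(z_1)\,P} .
\end{equation}
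\emph{If $J_1+J_2+J=\ell$, then}
\begin{equation}\label{eq:Ct}
\widetilde C_J=\frac{(-1)^\ell g}{\pi}\,
\frac{\Gamma(a_1)\Gamma(a_2)}{\Gamma(a_1+a_2-1)} .
\end{equation}
\emph{If $J_1+J_2+J=-\ell$, the same formula holds with $J_i\to-J_i$. Otherwise $\widetilde C_J=0$.}

\paragraph{(C) Gravitons.}
\emph{For $\ell=2$, $F_0$ is a sum over unordered partitions of the spectators and over spins $s_j=\pm2$,}
\begin{equation}\label{eq:C}
F_0=\sum_{P=I_1\sqcup\dots\sqcup I_m}\ \sum_{s_j}
K_m\,e^{i(s_1+\dots+s_m-J_1-J_2)\theta}
\prod_{j=1}^m\vev{\OS_{D_{I_j},s_j}(z_1)\,I_j} .
\end{equation}
\emph{The coefficient $K_m$ depends only on the dimensions and spins of legs $1,2$ and of the $m$ shadow operators. One has $K_1=\widetilde C_{s_1}$, given by the rule in (B) with $\ell=2$. For $J_1=-2$, $J_2=+2$ and all $s_j=+2$,}
\begin{equation}\label{eq:Km}
K_m=-\frac{(-g)^m}{\pi}\,
\frac{\Gamma(4-\Delta_1)\,\Gamma(m-1-\Delta_2)}{\Gamma(\Delta_*-m)\,\Gamma(\Delta_*+m)}
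\prod_{j=1}^m\Gamma(D_{I_j}-1) .
\end{equation}

\medskip
By \eqref{eq:Scoll}, the coefficient \eqref{eq:Ct} equals $C/S$, as proposed in \cite{LLM}. The spinning values of $\pi\widetilde C_J/g$ are
\begin{center}
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{c|c|c}
$(J_1,J_2;J)$ & gluons & gravitons\\ \hline
$(+,+;-)$ &
$-\dfrac{\Gamma(1-\Delta_1)\Gamma(1-\Delta_2)}{\Gamma(1-\Delta_{12})}$ &
$\dfrac{\Gamma(-\Delta_1)\Gamma(-\Delta_2)}{\Gamma(-1-\Delta_{12})}$\\
$(+,-;+)$ &
$-\dfrac{\Gamma(1-\Delta_1)\Gamma(3-\Delta_2)}{\Gamma(3-\Delta_{12})}$ &
$\dfrac{\Gamma(-\Delta_1)\Gamma(4-\Delta_2)}{\Gamma(3-\Delta_{12})}$\\
$(+,-;-)$ &
$-\dfrac{\Gamma(3-\Delta_1)\Gamma(1-\Delta_2)}{\Gamma(3-\Delta_{12})}$ &
$\dfrac{\Gamma(4-\Delta_1)\Gamma(-\Delta_2)}{\Gamma(3-\Delta_{12})}$
\end{tabular}
\end{center}
and they are unchanged when all three helicities are reversed. The first gluon entry agrees with \cite{LLM}. The graviton formula printed there has $\Gamma(\Delta_1)\Gamma(\Delta_2)$ in place of $\Gamma(-\Delta_1)\Gamma(-\Delta_2)$. This appears to be a misprint, since their general rule gives our value.

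Statement (A) also accounts for the two series of poles found in \cite{LLM}. The series starting at $\Delta_*$ belongs to $\cA_{\mathtt T}$. The series starting at $\Delta_{12}$, which was left open there, belongs to the Taylor expansion of $\cA_{\mathtt M}$. The collinear term of \eqref{eq:proposal} is absent from this particular correlator. It would multiply the conventional amplitude for one massless particle to decay into non-collinear ones, which vanishes.

\section{Tree-level exchange at all multiplicities}\label{sec:tree}

We send leg $1$ to infinity by the map $w=1/(z_1-z)$. Then
\begin{equation}
w_2=1/z_{1,2}\,,\qquad |w_i|\le1/d\quad(i\in P) .
\end{equation}
The operator at $z_1$ becomes $\cO(\infty)$, and each other leg acquires the factor $z_{1,i}^{-2h_i}\bar z_{1,i}^{-2\bar h_i}$. The formulas of Section \ref{sec:conv} are now read with $w$ in place of $z$. For a set $I$ of spectators we write $\Omega_I=\sum_{i\in I}\omega_i$.

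\subsection{Light-cone solution and scaling}\label{sec:lc}

As an intermediate step we use the gauge $A_v=0$ or $h_{v\alpha}=0$. It is reached from Lorenz or harmonic gauge by dividing by the momenta $k_L^+$, so it leads to the same Fock--Schwinger solution wherever these are nonzero.

In this gauge the equations with a $v$ index are constraints. The Gauss law determines $A_u$. The equations $R_{vv}=0$, $R_{vx}=R_{v\bar x}=0$ and $R_{vu}=0$ determine in turn $h_{x\bar x}$, the pair $h_{ux},h_{u\bar x}$, and $h_{uu}$. Solving the constraints requires only division by $k^+$. The two helicity components are then found by dividing by $\mu$. Hence the plane-wave solution $\varphi_L$ is a rational function whose denominators are products of $k^+_{L'}$ and $\mu_{L'}$ with $L'\subseteq L$.

The transformation
\begin{equation}\label{eq:scaling}
\Phi(v,x,u)\ \longmapsto\ \lambda^{\nu+j}\,\Phi(v,\lambda x,\lambda^2u)\,,
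\end{equation}
where $j$ is the number of lower $u$ indices of the component, combines a boost with a dilatation. It is a symmetry of all three field equations. It moves a plane wave from $w_i$ to $\lambda w_i$ and multiplies it by $\lambda^\nu$.

It follows that $\varphi_L^J$ is homogeneous in the positions. It is also invariant under their translation. For two legs it therefore equals its own collinear limit, which is \eqref{eq:split}.

\subsection{The shadow operator on a light ray}\label{sec:ray}

Suppose that $\mu$ has a fixed sign on the support of $\Phi_L$. The kernel in \eqref{eq:shadowop} then depends only on $k^+$, so it sees only the field on the light ray $x=u=0$. We claim that
\begin{equation}\label{eq:ray}
\vev{\OS_{D_L,J}(\infty)\,L}
=\sgn(\mu)\int\prod_{i\in L}d\omega_i\,\omega_i^{\Delta_i-1}\,
\delta(k_L^++1)\,\varphi_L^J+(\text{nonlinear terms}) .
\end{equation}
\emph{The nonlinear terms are absent for $\ell=0,1$. For $\ell=2$, each is a product of at least three light-cone fields, among which both helicities occur.}

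To see this, note that $\partial_v^\ell\Phi^J$ is a local expression, namely the scalar field or a component of the linearized curvature. By Section \ref{sec:FS}, it is a polynomial in the coordinates, the light-cone fields and their derivatives. Its linear term is the light-cone value, because it is invariant under linearized gauge transformations.

Give $v,x,u$ the weights $0,-1,-2$, give derivatives the opposite weights, and give a field component the weight $\nu+j$. The Fock--Schwinger condition is invariant under \eqref{eq:scaling} and under rotations of $x$. Every term therefore has weight $\nu$ and spin $J$. Terms with an explicit $x$, $\bar x$ or $u$ vanish on the ray. In the other terms, every factor has non-negative weight and every field has weight at least $\nu$.

For $\nu>0$ this excludes products of fields. For $\nu=0$ only $v$, $\partial_v$ and the transverse components of $h$ can occur. The constraint $R_{vv}=0$ expresses $h_{x\bar x}$ on the ray as a spin-zero series in $h_{xx}$ and $h_{\bar x\bar x}$. In a term of spin $\pm2$, the numbers of factors of the two helicities differ by one. A nonlinear term thus has at least three factors and contains both helicities, as claimed.

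For a set $I$ of spectators, define the multi-collinear coefficient
\begin{equation}\label{eq:cI}
c_I^J=\int\prod_{i\in I}d\omega_i\,\omega_i^{\Delta_i-1}\,\delta(\Omega_I-1)\,\varphi_I^J .
\end{equation}
On the ray, the Mellin transform of $\varphi_I^J$ is $c_I^J$ times a function of $v$ that depends only on $D_I$. Since $\mu_I>0$ for $|I|\geq2$, \eqref{eq:ray} gives
\begin{equation}\label{eq:raycI}
\vev{\OS_{D_I,J}(\infty)\,I}=c_I^J+\cdots .
\end{equation}
The dots occur only in gravity. They are products of coefficients $c$ over partitions of $I$ into three or more blocks of mixed helicity, with factors depending only on the dimensions and spins of the blocks.

\subsection{Three-point coefficients}\label{sec:three}

Three-point regular amplitudes were first computed in \cite{RCA}. Here is a short derivation for all three theories. Let leg $3$ be outgoing and let $J_1+J_2+J_3=\ell$. On the support,
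\begin{equation}\label{eq:sums}
a_1+a_2+a_3=2\,,\qquad b_1+b_2+b_3=\ell+1 .
\end{equation}

We first take the shadow of leg $1$. Here $\mu<0$, and \eqref{eq:ray} has no nonlinear terms because only two legs enter. Using \eqref{eq:split} with $E_2=\omega_2$ and $E_3=-1-\omega_2$, we find
\begin{equation}\label{eq:3ptshadow}
\begin{aligned}
\vev{\OS_{2-\Delta_1,-J_1}(\infty)\,\cO_2\,\cO_3}
&=(-1)^\ell g\,\frac{\bar w_{2,3}^{\,\ell-1}}{w_{2,3}}
\int_0^\infty d\omega_2\,\omega_2^{b_2-1}(1+\omega_2)^{b_3-1}\\
&=(-1)^\ell g\,B(b_2,1-b_2-b_3)\,\frac{\bar w_{2,3}^{\,\ell-1}}{w_{2,3}} .
\end{aligned}
\end{equation}
By covariance, this is the standard three-point structure. To undo the shadow we divide its coefficient by $S(23|1)$, which is \eqref{eq:Scoll} with the labels $(1,2)$ replaced by $(2,3)$. The reflection formula and \eqref{eq:sums} give
\begin{equation}
\frac{B(b_2,1-b_2-b_3)}{B(b_2,b_3)}
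=\frac{\sin\pi b_3}{\sin\pi(b_2+b_3)}
=(-1)^\ell\,\frac{\sin\pi a_3}{\sin\pi a_1} .
\end{equation}
The coefficient of $\vevv{123}$ in $\vev{\OR_1\cO_2\cO_3}$ is therefore
\begin{equation}\label{eq:3pt}
\frac{(-1)^\ell g}{\pi}\,\frac{\sin\pi a_3}{\sin\pi a_1}\,
\frac{\Gamma(a_2)\Gamma(a_3)}{\Gamma(1-a_1)}
=\frac{(-1)^\ell g}{\pi}\,\frac{\Gamma(a_1)\Gamma(a_2)}{\Gamma(1-a_3)}
=\widetilde C_{J_3} .
\end{equation}
For gluons we used the cyclicity of $f^{abc}$. The case $J_1+J_2+J_3=-\ell$ follows by reflection. For three equal nonzero helicities the splitting amplitude vanishes, and so does the correlator. Since $\mu<0$, the whole three-point amplitude comes from the tachyonic part.

\subsection{Convergent expansion}\label{sec:series}

\paragraph{Massive part.}
This part contains physical propagator poles and is understood with the $i\varepsilon$ prescription. All we use is that it pairs the kernel \eqref{eq:kernel} with a distribution that does not depend on $z_1$. That distribution is supported on momenta $p=\sum_{i\in P}\omega_i\qh(z_i)-\omega_2\qh(z_2)$ in the closed forward cone. Up to scale, this set is compact.

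The kernel is analytic in $(z_1,\bar z_1)$ unless $p\cdot\qh(z_1)=0$. For $p$ in the closed forward cone, this requires $p=\omega_1\qh(z_1)$, and hence
\begin{equation}
\omega_1\qh(z_1)+\omega_2\qh(z_2)=\sum_{i\in P}\omega_i\qh(z_i) .
\end{equation}
For $z_1$ near or equal to $z_2$, a circle separates these two points from the spectators. There is then a linear function of momentum that is positive on $\qh(z_1),\qh(z_2)$ and negative on each spectator direction. So the equation has no nonzero solution with non-negative energies, and $\cA_{\mathtt M}$ is analytic.

\paragraph{Tachyonic part.}
This part is supported on $k^+=\omega_2-\Omega_P>0$. Every set $L$ containing leg $2$ then has $k_L^+>0$, and every other set has $k_L^+<0$. The light-cone solution can thus be used throughout.

Let $\mathcal B$ be the light-cone solution generated by the spectators, and let $\mathcal B_\lambda$ be its image under \eqref{eq:scaling}. The function
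\begin{equation}
f(\lambda)=\lambda^{\nu n}\cA_{\mathtt T}(w_2,\lambda w_i)
\end{equation}
is computed in three steps. We solve the linearized equation for leg $2$ on the background $\mathcal B_\lambda$, pass to Fock--Schwinger gauge, and apply \eqref{eq:mellinop}. The background depends on $\lambda$ only through non-negative powers and through the momenta. The components $k^+_L$ do not depend on $\lambda$. Singularities in $\lambda$ can therefore arise only from the invariants $\mu_{2\cup I}$, with $I\subseteq P$ nonempty, in the propagators and in the kernel.

Let $w_I$ and $\sigma_I^2$ be the mean and variance of the points $w_i$, $i\in I$, with weights $\omega_i/\Omega_I$. By \eqref{eq:mu},
\begin{equation}\label{eq:den}
\mu_{2\cup I}=-\omega_2\Omega_I
\Big[(w_2-\lambda w_I)(\bar w_2-\lambda\bar w_I)
+\Big(1-\frac{\Omega_I}{\omega_2}\Big)\lambda^2\sigma_I^2\Big] .
\end{equation}
Since $\Omega_I<\omega_2$, the bracket is a real quadratic polynomial that is non-negative for real $\lambda$. It therefore factorizes as
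\begin{equation}\label{eq:roots}
|w_2|^2(1-\lambda\zeta)(1-\lambda\bar\zeta)\,,\qquad
|\zeta|^2\le\frac{|w_I|^2+\sigma_I^2}{|w_2|^2}\le\frac{r^2}{d^2} .
\end{equation}
The integrand is thus analytic in the disc $|\lambda|<d/r$, with bounds uniform in the energies. Appendix \ref{app} shows that the same holds for $f(\lambda)$.

For $r<d$ the disc contains $\lambda=1$. Each term of $f$ contains at least one background field, so
\begin{equation}
f(\lambda)=\sum_{N\ge0}\lambda^{\nu+N}G_N\,,\qquad \cA_{\mathtt T}=\sum_{N\geq0}G_N .
\end{equation}
By \eqref{eq:den}, each $G_N$ is $|w_2|^{2\Delta_1}$ times a Laurent polynomial in $w_2,\bar w_2$. It has degree $N-\nu(n-1)$ in the spectator positions. By dilatation covariance, its total degree is $\Delta_1-\Delta_2-\sum_{i\in P}\Delta_i$. Its degree in $w_2$ is therefore $\Delta_1-\Delta_2-\Delta_*-N$. Restoring the factor $z_{1,2}^{-2h_2}\bar z_{1,2}^{-2\bar h_2}$ gives \eqref{eq:A} and proves (A).

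\subsection{The leading term}\label{sec:leading}

At order $\lambda^\nu$, the background \eqref{eq:scaling} keeps only its transverse components, evaluated at $x=u=0$. The helicity components generated by a set $I$ become
\begin{equation}\label{eq:wave}
\sum_Jc_I^J\,\eps_J(0)\int_0^\infty d\Omega\,\Omega^{D_I-1}e^{-i\Omega\,\qh(0)\cdot X} .
\end{equation}
This is the Mellin wave of a single outgoing particle of dimension $D_I$ at $w=0$, multiplied by $c_I^J$.

\paragraph{Scalars and gluons.}
Here $\nu>0$, and a term with two background fields is $O(\lambda^{2\nu})$. This applies both to the equation for leg $2$ and to the transformation to Fock--Schwinger gauge. At order $\lambda^\nu$, a single factor \eqref{eq:wave} must therefore carry all the spectators. What remains is exactly the calculation of a three-point amplitude:
\begin{equation}\label{eq:G0}
G_0=\sum_Jc_P^J\,\vev{\OR_1(\infty)\,\cO_2(w_2)\,\cO_{\Delta_*,J}(0)} .
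\end{equation}
We insert \eqref{eq:raycI} and \eqref{eq:3pt} and return to the coordinate $z$. The result is \eqref{eq:B}, which proves (B).

\paragraph{Gravitons.}
Here $\nu=0$, so any number of background fields contributes to $G_0$. The limit $\mathcal B_0$ is a plane wave in Rosen form. Its traceless part is the sum of the waves \eqref{eq:wave} over all $I$, and its trace follows from $R_{vv}=0$.

The solution for leg $2$ on $\mathcal B_0$, and its Fock--Schwinger form, are power series in these waves. Hence $G_0$ is a sum over partitions of $P$ of products $\prod_jc_{I_j}^{s_j}$. The coefficient of each product depends on the blocks only through $(D_{I_j},s_j)$. Its dependence on $w_2$ is fixed by dilatations and rotations, and the term with one block is \eqref{eq:G0}.

Relation \eqref{eq:raycI} is triangular in the size of $I$, so we can invert it and express the $c_I^J$ through shadow correlators. This gives \eqref{eq:C}. The inversion changes only terms with three or more blocks of mixed helicity. In particular $K_1=\widetilde C_{s_1}$, and the coefficients with all $s_j=+2$ are unaffected. We evaluate those in Section \ref{sec:tower}, which completes the proof of (C).

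\section{Examples}\label{sec:ex}

\subsection{A direct check for gluons}\label{sec:check}

Section \ref{sec:three} used the shadow transform. As a check, we evaluate \eqref{eq:mellinop} directly for $J_2=J_3=+1$, on the support $\Delta_1+\Delta_2+\Delta_3=3$. Let $f$ denote the structure constant. The convention $F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha+[A_\alpha,A_\beta]$ gives $g=if$.

The first-order gauge parameters are $\alpha_i=X\cdot A_i/(\Delta_i-1)$. Under the Mellin integral they equal $\partial_{w_i}e^{iE_i\qh(w_i)\cdot X}/[iE_i(\Delta_i-1)]$. Up to a gradient, the Fock--Schwinger field is
\begin{equation}\label{eq:four}
A_{23}^{\rm lc}+fA_2\alpha_3-f\alpha_2A_3+f\alpha_3\,\partial\alpha_2 .
\end{equation}
With $w=w_{2,3}$, $\omega_2=1+\omega_3$ and $k^+=1$, the kernel acts on a function $Y$ of the energies as $-(\Delta_1/\pi)\,\mathcal I[Y]$, where
\begin{equation}
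\mathcal I[Y]=|w|^{2\Delta_1-2}\int_0^\infty d\omega_3\,
\omega_3^{1-\Delta_2}(1+\omega_3)^{1-\Delta_3}\,Y .
\end{equation}
Set $G=|w|^{2\Delta_1-2}\,\Gamma(1-\Delta_1)\Gamma(1-\Delta_2)/\Gamma(\Delta_3)$. Then
\begin{equation}
\mathcal I[1/E_i]=(1-\Delta_i)G\quad(i=2,3)\,,\qquad
\Delta_1\mathcal I[1]=(\Delta_2-1)(\Delta_3-1)G .
\end{equation}
The helicity components $\pm$ of the vector $\qh(w_2)$ are $E_3w$ and $E_3\bar w$.

For $J_1=-1$, only the last term of \eqref{eq:four} contributes. It gives
\begin{equation}
-\frac{\Delta_1}{\pi}\,
\frac{(-if)\,\partial_{w_2}\partial_{w_3}\big(\bar w\,\mathcal I[1]\big)}{(\Delta_2-1)(\Delta_3-1)}
=-\frac{if}{\pi}\,\frac{\Gamma(3-\Delta_1)\Gamma(1-\Delta_2)}{\Gamma(3-\Delta_{12})}\,
w^{\Delta_1-3}\bar w^{\Delta_1}\,,
\end{equation}
in agreement with \eqref{eq:Ct}.

For $J_1=+1$, the four terms of \eqref{eq:four} give $+1,-1,-1,+1$ times the common factor $-if\Delta_1(\Delta_1-1)G/(\pi w)$. They cancel, as (B) requires.

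The gauge terms are essential in both cases. The light-cone field alone, whose gauge refers to the position of leg $1$, would give zero in the first case and a nonzero answer in the second.

\subsection{A tower of multi-graviton shadows}\label{sec:tower}

Take $J_2=+2$ and $m$ waves \eqref{eq:wave} of helicity $+2$, with energies $\Omega_j$ and dimensions $D_j$. Their dimensions add up to $\Delta_*$. The solution is self-dual. Writing $\varphi^+=(k^+)^2\vartheta$, it obeys Pleba\'nski's equation \cite{Plebanski,MO}
\begin{equation}
\mu_L\vartheta_L=g\sum_{L=L'\sqcup L''}
\big(k^+_{L'}\bar k_{\perp L''}-k^+_{L''}\bar k_{\perp L'}\big)^2\,
\vartheta_{L'}\vartheta_{L''} .
\end{equation}
The sum is over unordered splittings, and the normalization is fixed by \eqref{eq:split}.

Attaching wave $j$ to the line of leg $2$ gives the vertex $g\,\omega_2^2\Omega_j^2\bar w_2^2$. On that line $\mu=-\omega_2|w_2|^2\sum_j\Omega_j$, summed over the waves already attached. Substitution shows that the solution is
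\begin{equation}\label{eq:SD}
\varphi^+=\frac{(k^+)^2}{\omega_2^2}
\prod_{j=1}^m\Big(-g\,\frac{\bar w_2}{w_2}\,\frac{\omega_2}{\Omega_j}\Big) .
\end{equation}

The full tensor is $\vartheta\,(k^+\eps_+(0)+\bar k_\perp\nh)^{\otimes2}$. It has no pole in $k^+$ and also satisfies the harmonic gauge condition, so it is valid for all energies. A Lorentz transformation fixing the points $w_2$ and $0$ rescales the waves and changes their polarizations by gauge terms. On the background these terms are removed exactly by $v$-dependent shifts of $x$ and $u$. The Fock--Schwinger solution is therefore covariant. As a function of the position of leg $1$, the correlator is a standard three-point structure whose third operator has dimension $\Delta_*$ and spin $2m$.

We now follow Section \ref{sec:three}. Only one helicity is present, so \eqref{eq:ray} has no nonlinear terms. The coefficient of the correlator with $\OS_{2-\Delta_1,+2}$ is
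\begin{equation}\label{eq:towershadow}
\begin{aligned}
&-(-g)^m\int d\omega_2\,\omega_2^{\Delta_2+m-3}
\prod_jd\Omega_j\,\Omega_j^{D_j-2}\,\delta\Big(\sum_j\Omega_j-\omega_2-1\Big)\\
&\qquad=-(-g)^m\,\frac{\prod_j\Gamma(D_j-1)}{\Gamma(\Delta_*-m)}\,
\frac{\Gamma(\Delta_2+m-2)\,\Gamma(1+\Delta_1)}{\Gamma(1+m-\Delta_*)} .
\end{aligned}
\end{equation}
For the spins $(J_1,J_2,J_3)=(-2,2,2m)$, formula \eqref{eq:S} gives
\begin{equation}
S(23|1)=\pi\,\frac{\Gamma(\Delta_1-3)\,\Gamma(\Delta_*+m)\,\Gamma(\Delta_2+m-2)}
{\Gamma(-\Delta_1)\,\Gamma(m-1-\Delta_2)\,\Gamma(1+m-\Delta_*)} .
\end{equation}
Divide \eqref{eq:towershadow} by this factor and use $\Gamma(1+\Delta_1)\Gamma(-\Delta_1)/\Gamma(\Delta_1-3)=\Gamma(4-\Delta_1)$. The result is \eqref{eq:Km}. At $m=1$ it reduces to \eqref{eq:Ct}.

For $m\geq2$ these terms cannot cancel. With $m$ spectators of positive helicity, the partition into single legs is the only term of \eqref{eq:C} proportional to $e^{2im\theta}$, and $K_m$ is nonzero for generic dimensions. A single shadow graviton produces only $e^{\pm2i\theta}$. Thus \emph{the OPE of two gravitons of opposite helicity contains, at the dimension of the shadow graviton, operators of spin $2m$ for every $m\geq1$.}

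\section{Conclusion and discussion}

We have derived the shadow exchange from complete tree-level regular amplitudes, at every multiplicity and for all helicities. It is the first term of a convergent series, and its coefficient is the collinear coefficient divided by the shadow factor. The difference between gauge theory and gravity comes from the exponent $\nu=2-\ell$. Each extra background field costs $r^\nu$. Multiparticle terms are therefore subleading for scalars and gluons, but they are degenerate with the single shadow in gravity. A shadow-completed graviton algebra must contain them from the start.

Several questions remain.

First, we have worked with one regularized leg and one off-shell continuation. Section \ref{sec:check} shows that the continuation matters, and we have not classified the continuations for which (B) holds. Nor have we treated the simultaneous regularization of all legs.

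Second, Section \ref{sec:leading} reduces every $K_m$ to a linear problem on a plane wave, but for $m\geq2$ we have evaluated only the family \eqref{eq:Km} and, by reflection, its mirror image. Closed forms for the other helicities would give the whole leading graviton term explicitly.

Third, the bound \eqref{eq:roots} uses that all spectators are outgoing, and the scaling \eqref{eq:scaling} is a symmetry of the classical equations only. Other crossing channels and loop corrections need further input.

\appendix

\section{Energy integrals}\label{app}

We show that $f(\lambda)$ is analytic in $|\lambda|<d/r$ for generic dimensions. The method is the standard decomposition into ordered sectors \cite{Hepp}.

Use $k^+$ and the spectator energies as the $n+1$ integration variables, so that $\omega_2=k^++\Omega_P$. By Sections \ref{sec:FS} and \ref{sec:lc}, the field under the Mellin integral is a finite sum of terms. Each is a polynomial in $X$, times a rational function of the energies, times $e^{ik\cdot X}$. The factors of $X$ act as derivatives on the kernel, where they lower powers of $\mu$ and $k^+$ or differentiate $\chi$. By homogeneity, the integral over the overall scale gives a constant, and a projective integral remains.

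Divide its domain into the $(n+1)!$ sectors in which the variables are ordered by size. In each sector set the largest variable to one, and let $t_1,\dots,t_n\in[0,1]$ be the ratios of successive variables. Every denominator is then a monomial in the $t_j$ times a function that is analytic and nonzero on the closed cube:
\begin{itemize}
\item For $\omega_2$, $\Omega_I$ and $k^+_{2\cup I}$, this holds because they are sums of variables.
\item For $\mu_I$, the product of the two largest energies in $I$ divides every term. Its coefficient is nonzero because the spectators are at distinct points.
\item For $\mu_{2\cup I}$, the bracket in \eqref{eq:den} is a polynomial in $\lambda$, $\omega_i/\Omega_I$ and $\Omega_I/\omega_2$. These ratios are analytic on the cube, and by \eqref{eq:roots} the bracket has no zero in the disc.
\end{itemize}
Each sector thus contributes a finite sum of integrals
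\begin{equation}\label{eq:sector}
\int_{[0,1]^n}\prod_jdt_j\,t_j^{e_j-1}\,H(t,\lambda)\,,
\end{equation}
with $H$ analytic on the product of the closed cube and the open disc.

The variable $t_j$ rescales a nonempty proper subset $U$ of the variables. Up to constants independent of the dimensions,
\begin{equation}
e_j=
\begin{cases}
\sum_{i\in U}\Delta_i\,, & k^+\notin U,\ U\neq P,\\[2pt]
-\Delta_1+\sum_{i\in U\cap P}\Delta_i\,, & k^+\in U,\\[2pt]
-\Delta_2\,, & U=P,
\end{cases}
\end{equation}
where the last line uses \eqref{eq:support}. All $\operatorname{Re}e_j$ are positive when $\operatorname{Re}\Delta_1$ and $\operatorname{Re}\Delta_2$ are sufficiently negative and the spectator dimensions have sufficiently large real parts. This region meets the support \eqref{eq:support} in a nonempty open set.

In that set the integrals converge absolutely, and uniformly on compact subsets of the disc. The kernel also vanishes to high order at $k^+=0$, so there are no boundary terms. The same estimates apply to the gauge parameters and to the coefficients \eqref{eq:cI}. This justifies the changes of gauge and the term-by-term expansion in Section \ref{sec:tree}.

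Finally, integration by parts in \eqref{eq:sector} continues $f(\lambda)$ meromorphically in the dimensions and preserves its analyticity in $\lambda$. The expansion \eqref{eq:A} and the formulas for $F_0$ therefore hold for all generic dimensions on the support.

\end{document}
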